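\documentclass[11pt, reqno]{amsart}

\usepackage[top=3.75cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{leftmargin=*, itemsep={2pt}}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\newcommand{\tX}{\tilde{\mathbf{X}}}
\newcommand{\cH}{\mathcal{H}}
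\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title[Stability conditions via the projective line]
{Stability conditions on crepant resolutions via the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Perry and Shah, which produces
stability conditions on crepant resolutions of quotients of products,
including strict Calabi--Yau varieties of every dimension.
Liu's theorem on products with curves and the derived McKay correspondence
are not needed: the construction rests on Bridgeland's deformation theorem,
applied to an explicit quadratic form for a product with the projective line.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

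\section{Introduction}

A stability condition in the sense of Bridgeland \cite{bridgeland} singles out
a class of semistable objects in a triangulated category. Varying the
stability condition has become a standard way to study moduli spaces, for
instance those of sheaves on K3 surfaces \cite{bridgeland-K3, bayer-macri}.

For a long time, existence was known for curves, for surfaces
\cite{bridgeland-K3, arcara-bertram}, and only for special varieties beyond
that. Perry and Shah \cite{PS} found the first examples on strict Calabi--Yau
varieties of dimension greater than $3$, and Li \cite{Li} later proved
existence on all smooth projective varieties. Both proofs, as well as Cheng's
simplification \cite{cheng-Pn} of the second, start from a theorem of Liu
\cite{Liu} which passes from a variety to its product with a curve. Liu's
theorem in turn requires the constant families of t-structures of
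\cite{AP, polishchuk}, a tilt, and separate arguments for Harder--Narasimhan
filtrations and the support property.

In this paper we prove the theorem of Perry and Shah without this machinery.
To state it, let $X_1, \dots, X_n$ be smooth projective complex varieties with
involutions whose fixed loci are divisors, and let $G_n \subset (\bZ/2)^n$ be
the kernel of the sum map. A construction of Cynk and Hulek \cite{cynk-hulek},
recalled in \S\ref{section-construction}, gives a crepant resolution
\begin{equation*}
\tX(X_1, \dots, X_n) \to (X_1 \times \cdots \times X_n)/G_n
\end{equation*}
whose source again carries such an involution.

\begin{theorem}
\label{theorem-main}
Let $\sigma$ be a stability condition on a smooth projective variety $X$,
invariant under an involution of $X$ whose fixed locus is a divisor. Given
smooth projective curves $C_1, \dots, C_n$ with nontrivial involutions, put
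$\tX = \tX(X, C_1, \dots, C_n)$.
\begin{enumerate}
\item \label{main-existence}
$\sigma$ induces a $\bZ/2$-invariant stability condition $\tilde{\sigma}$ on
$\tX$. If $\sigma$ is numerical, then so is $\tilde{\sigma}$.
\item \label{main-points}
If the skyscraper sheaves of points of $X$ are $\sigma$-semistable of a common
phase, then those of $\tX$ are $\tilde{\sigma}$-semistable of that phase. This
is the case whenever $\sigma$ is numerical and $X$ has finite Albanese
morphism.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{PS}, slightly strengthened: in~\eqref{main-points}
the curves may have any genus, and $X$ need not have finite Albanese morphism.

The proof begins on $X \times \bP^1$, with projection $p$ to $X$. Declare $E$
to be semistable when $p_*(E(-1)) \oplus p_*E$ is. This is a stability
condition, and for a semistable $E$ the central charges of the two summands lie
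on one ray. That is a quadratic equation on the class of $E$, so we may add any
multiple of it to the quadratic form which expresses the support property. The
deformation theorem then lets us move infinitely far in one direction, towards
the large volume limit of $\bP^1$. There, twisting by $\cO(-1)$ hardly changes
phases. After repeating this to reach $X \times (\bP^1)^N$, we can therefore
restrict to $X \times C$ for a curve $C \subset (\bP^1)^N$. Finally we pull
back along the natural functor $\Db(\tX(X,C)) \to \Db(X \times C)$, and induct
on $n$.

The starting point, the restriction, and the final pullback are three instances
of one criterion of Polishchuk, which we prove directly
(Proposition~\ref{proposition-inducing}). Apart from Bridgeland's foundational
results (Theorem~\ref{theorem-deformation}), the construction quotes nothing
about stability conditions. For the last sentence of Theorem~\ref{theorem-main}
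we use, as \cite{PS} does, a theorem of Fu, Li, and Zhao \cite{FLZ}; we apply it
only to the given $\sigma$ on $X$.

\begin{remark}
In addition to Liu's theorem, the proof in \cite{PS} uses descent to quotient
stacks \cite{polishchuk, MMS} and a derived equivalence between $\tX$ and such
a stack, which is deduced from \cite{BKR, KPS} by means of group actions on
$\infty$-categories. We neither use nor reprove that equivalence; the single
exact triangle of Lemma~\ref{lemma-mckay} takes its place. The route through
\cite{Li, cheng-Pn} uses, in addition to Liu's theorem, the uniqueness and
support theorems of \cite{LMPSZ} for powers of an elliptic curve, followed by a
descent to projective space. Our proof of Theorem~\ref{theorem-main} needs none
of these. In fact, one further step recovers Li's existence theorem from our
construction, as we show in \S\ref{section-li}.
\end{remark}

\begin{example}[Cynk--Hulek and Borcea--Voisin varieties]
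Suppose the $C_i$ are elliptic curves with the involution $-1$. Take for $X$
either another such curve with slope stability, or a K3 surface with an
anti-symplectic involution and the stability condition attached in
\cite{bridgeland-K3, arcara-bertram} to an invariant ample class. The resulting
$\tX$ are the strict Calabi--Yau varieties considered in \cite{PS}. In both
cases the skyscraper sheaves on $X$ are stable of phase $1$, so both parts of
Theorem~\ref{theorem-main} apply.
\end{example}

\subsection*{Related work}
Cheng \cite{cheng-CY} independently constructed stability conditions on
Cynk--Hulek varieties. Our initial stability condition on $X \times \bP^1$ is a
gluing in the sense of Collins and Polishchuk \cite{CP}; see \cite{okada} for
$\bP^1$ itself, \cite{uchiba, ohmiya} for ruled surfaces, and \cite{EH} for the
support property of gluings. It is shown in \cite{families} that the stability
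conditions on $(\bP^1)^N$ obtained from Liu's theorem become algebraic for
suitable small values of the volume, and our argument can be seen as travelling
in the opposite direction. Quadratic forms are also used to deform along lines
of central charges in \cite{Li-real}, and the inequality~\eqref{inequality}
below is a version of the quadratic inequality of \cite{Liu}. The ideas of
controlling twists by restriction to a fiber, and of restricting to a subvariety
once twists change phases little, come from \cite{Li-real, Li}. To our
knowledge, what is new is Proposition~\ref{proposition-P1} as a replacement for
Liu's construction, together with the direct passage from it to
Theorem~\ref{theorem-main}.

\subsection*{Organization of the paper}
The resolutions and the functors we need are described in
\S\ref{section-resolutions}. In \S\ref{section-inducing} we recall the
deformation theorem and prove Polishchuk's criterion. In
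\S\ref{section-products} we treat products with $\bP^1$ and with curves, and
deduce Theorem~\ref{theorem-main}.

\subsection*{Conventions}
Varieties are smooth, connected, and defined over $\bC$. They are projective
except when we argue locally. Sheaves are coherent, divisors may be empty, and
pushforwards, pullbacks, and tensor products are derived. The symbols $\cH^m$,
$\tau^{<m}$, $\rD^{<m}$, and so on refer to the standard t-structure.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Crepant resolutions}
\label{section-resolutions}

In this section we recall how $\tX(X_1, \dots, X_n)$ is built, and compute the
composition of two functors with their left adjoints.

\subsection{Construction}
\label{section-construction}
We follow \cite{cynk-hulek} and \cite[\S2.1]{PS}. For $k = 1,2$, let $\iota_k$
be an involution of a variety $X_k$ whose fixed locus $D_k$ is a divisor. Put
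$M = X_1 \times X_2$ and $\iota = \iota_1 \times \iota_2$, and consider
\begin{equation}
\label{correspondence}
M \xleftarrow{\ b \ } B \xrightarrow{\ q \ } W = B/\iota,
\end{equation}
where $b$ is the blowup of $D_1 \times D_2$, with exceptional divisor $R$.

Near a point of $D_1 \times D_2$ there are analytic coordinates
$(x_1, x_2, z)$ in which $\iota_k$ only changes the sign of $x_k$. In the chart
$(x_1, x_2/x_1, z)$ of $B$, the involution $\iota$ only changes the sign of the
first coordinate. Hence $W$ has coordinates $(x_1^2, x_2/x_1, z)$, and $\iota_1$
acts on $W$ by changing the sign of the second. The other chart is symmetric.
Away from $R$ the map $q$ is \'etale, and the fixed locus of $\iota_1$ on $W$ is
the image of $(D_1 \times X_2) \cup (X_1 \times D_2)$. Thus $W$ is a smooth
projective variety, $q$ is a flat double cover ramified along $R$, and $\iota_1$
induces an involution of $W$ whose fixed locus is a divisor. One sets
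$\tX(X_1, X_2) = W$ and
\begin{equation}
\label{recursion}
\tX(X_1, \dots, X_n) = \tX(\tX(X_1, \dots, X_{n-1}), X_n).
\end{equation}
Crepancy will play no role below.

\subsection{Two functors}

\begin{definition}
An exact functor $\Phi$ between bounded derived categories of varieties is
\emph{tame} if it has a left adjoint, always denoted $\Psi$, and takes every
nonzero sheaf to a nonzero complex with cohomology only in degrees $0$ and $1$.
\end{definition}

\begin{example}
\label{example-P1}
Let $Y$ be a variety and $p \colon Y \times \bP^1 \to Y$ the projection. Put
$\alpha E = p_*(E(-1))$ and $\beta E = p_*E$. The Koszul resolution of the
diagonal of $\bP^1$ gives an exact triangle
\begin{equation}
\label{beilinson}
\alpha E \boxtimes \cO(-1) \to \beta E \boxtimes \cO \to E.
\end{equation}
So $\Phi = \alpha \oplus \beta$ kills no nonzero object. It is therefore tame,
with $\Psi F = F \boxtimes (\cO(1) \oplus \cO)$, and the projection formula
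gives $\Phi\Psi F \simeq F^{\oplus 4}$.
\end{example}

\begin{lemma}
\label{lemma-mckay}
In the situation of~\eqref{correspondence}, the functor
$\Phi = b_*q^* \colon \Db(W) \to \Db(M)$ is tame, and for $F \in \Db(M)$ there
is an exact triangle $\iota^*F \to \Phi\Psi F \to F$.
\end{lemma}

\begin{proof}
The relative canonical bundle of $q$ is $\cO(R)$, so $\Psi F = q_*(b^*F(R))$ is
left adjoint to $\Phi$. Locally on $W$ we have $q_*\cO_B = \cO_W \oplus \cO_W u$,
where $u$ is an equation for $R$ and $u^2 \in \cO_W$. Thus $B \times_W B$ is
given by $(u - u')(u + u') = 0$. It is the union of the diagonal $\Delta$ and
the graph $\Gamma$ of $\iota$, and there is an exact sequence
\begin{equation*}
0 \to \cO_\Gamma(-R) \to \cO_{B \times_W B} \to \cO_\Delta \to 0.
\end{equation*}
By flat base change, this gives a triangle $\iota^*G(-R) \to q^*q_*G \to G$ for
$G \in \Db(B)$. Take $G = b^*F(R)$ and apply $b_*$. Since
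$b_*\cO_B \simeq b_*\cO_B(R) \simeq \cO_M$, we obtain the required triangle.

Let $E$ be a sheaf on $W$. As $q$ is flat and the fibers of $b$ have dimension
at most $1$, the complex $\Phi E$ lies in degrees $0$ and $1$. Suppose it is
zero. Locally on $M$, the center of the blowup is cut out by two functions
$x_1, x_2$, and $B = \{x_1y_2 = x_2y_1\} \subset M \times \bP^1$.
By~\eqref{beilinson}, $q^*E \simeq F \boxtimes \cO(-1)$ for a sheaf $F$. The
section $x_1y_2 - x_2y_1$ annihilates $q^*E$, so $x_1$ and $x_2$ both annihilate
$F$. Hence the ideal of $R$ annihilates $q^*E$. But $u$ maps the first summand
of $q_*q^*E = E \oplus Eu$ isomorphically onto the second, so $E = 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Deforming and inducing stability conditions}
\label{section-inducing}

This section contains the two general tools used in the construction.

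\subsection{The deformation theorem}
Let $Y$ be a variety and $v \colon \rK_0(Y) \to \Lambda$ a homomorphism to a
free abelian group of finite rank. Replacing $\Lambda$ by the image, we may take
$v$ to be surjective. Fix a Euclidean norm on $\Lambda \otimes \bR$.

\begin{definition}
A \emph{stability condition} $\sigma = (Z, \cP)$ on $Y$ with respect to $v$
consists of a homomorphism $Z \colon \Lambda \to \bC$, which we also evaluate on
objects via $v$, and full additive subcategories $\cP(\phi) \subset \Db(Y)$ of
\emph{semistable objects of phase} $\phi \in \bR$, such that:
\begin{enumerate}
\item $\cP(\phi + 1) = \cP(\phi)[1]$, and $\Hom(\cP(\phi), \cP(\psi)) = 0$ for
$\phi > \psi$.
\item Every $E \neq 0$ has a finite Harder--Narasimhan (HN) filtration, with
nonzero semistable factors of decreasing phases $\phi^+(E) > \dots > \phi^-(E)$.
\item $Z(E) \in \bR_{>0} e^{i\pi\phi}$ for $0 \neq E \in \cP(\phi)$.
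\item (Support property) There is $c > 0$ with $\|v(E)\| \leq c|Z(E)|$ for all
semistable $E$.
\end{enumerate}
It is \emph{numerical} if $v$ factors through the numerical Grothendieck group.
It is \emph{invariant} under an automorphism $g$ of $Y$ if $g^*$ preserves
$Z \circ v$ and each $\cP(\phi)$.
\end{definition}

The categories $\cP(\phi)$ are abelian. For an interval $I$, we write $\cP(I)$
for the category of objects whose HN factors have phases in $I$; it is closed
under extensions and direct summands. The set $\Stab_\Lambda(Y)$ of stability
conditions is topologized by the distance between central charges together with
\begin{equation*}
d(\cP, \cP') = \sup_{E \neq 0} \max_{\pm} |\phi^\pm_{\cP}(E) - \phi^\pm_{\cP'}(E)|
\in [0, \infty].
\end{equation*}

\begin{theorem}
\label{theorem-deformation}
The following hold.
\begin{enumerate}
\item \cite[Theorem 1.2]{bridgeland} The map
$\Stab_\Lambda(Y) \to \Hom(\Lambda, \bC)$ is a local homeomorphism.
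\item \label{rigidity} \cite[Lemma 6.4]{bridgeland} If two stability conditions
have the same central charge on $\rK_0(Y)$ and $d(\cP, \cP') < 1$, then
$\cP = \cP'$.
\item \label{lifting} \cite[Proposition A.5]{BMS}, \cite[Theorem 1.2]{bayer}
Let $\sigma_0 = (Z_0, \cP_0) \in \Stab_\Lambda(Y)$, and let
$(Z_a)_{a \in [0,t]}$ be a path in $\Hom(\Lambda, \bC)$. Let $Q$ be a quadratic
form on $\Lambda \otimes \bR$ which is nonnegative on $\sigma_0$-semistable
objects and negative definite on each $\ker Z_a \subset \Lambda \otimes \bR$.
Then the path lifts to a path $\sigma_a$ in $\Stab_\Lambda(Y)$ starting at
$\sigma_0$, and $Q$ is nonnegative on $\sigma_a$-semistable objects.
\end{enumerate}
\end{theorem}

By~\eqref{rigidity}, two continuous families of stability conditions over a
connected base, with the same central charges on $\rK_0(Y)$, agree everywhere if
they agree at one point. We call this \emph{uniqueness of lifts}.

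\subsection{Polishchuk's criterion}
The next result is a form of \cite[Theorem 2.1.2]{polishchuk}. The proof uses
the familiar tower of cones (cf.\ \cite{AJS}), but tameness lets us stop after
finitely many steps, so that no unbounded complexes are needed.

\begin{proposition}
\label{proposition-inducing}
Let $\Phi \colon \Db(W) \to \Db(Y)$ be tame, and let $\sigma = (Z, \cP)$ be a
stability condition on $Y$ with $\Phi\Psi\cP(\phi) \subset \cP(\geq \phi)$ for
all $\phi$. Then $Z \circ \Phi$ and the categories
$\{E \mid \Phi E \in \cP(\phi)\}$ form a stability condition $\Phi^{-1}\sigma$
on $W$ with respect to $v \circ \Phi$. It is numerical if $\sigma$ is.
\end{proposition}

\begin{proof}
We start with two remarks on cohomological degrees. The spectral sequence
$\cH^l(\Phi\cH^m(E)) \Rightarrow \cH^{l+m}(\Phi E)$ is concentrated in
$l = 0, 1$, so it degenerates, and
\begin{equation}
\label{detect}
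\cH^m(\Phi E) = \cH^{m+1}(\Phi E) = 0 \quad \Longrightarrow \quad \cH^m(E) = 0.
\end{equation}
In particular $\Phi$ kills no nonzero object. Next, for $y \in Y$ the sheaf
$\cO_y$ is a direct summand of the Koszul complex of $\dim Y$ general hyperplane
sections through $y$. Hence $\phi^+(\cO_y) \leq e$ for a constant $e$
independent of $y$. An object whose top cohomology is in degree $m$ has a
nonzero map to some $\cO_y[-m]$, so
\begin{equation}
\label{bounded}
\cP(>t) \subset \rD^{< e - t} \quad \text{for all } t \in \bR.
\end{equation}

Fix $t \in \bR$ and $E \in \Db(W)$, and let $F_0 \to \Phi E \to G$ be the
triangle with $F_0 \in \cP(>t)$ and $G \in \cP(\leq t)$. We construct maps
$E = E_0 \to E_1 \to \cdots$ and triangles
\begin{equation}
\label{tower}
F_k \xrightarrow{\ f \ } \Phi E_k \to G, \qquad F_k \in \cP(> t + k),
\end{equation}
with compatible maps to $G$. Given~\eqref{tower}, let $E_{k+1}$ be the cone of
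the map $f' \colon \Psi F_k \to E_k$ adjoint to $f$. By hypothesis
$\Phi\Psi F_k \in \cP(>t+k)$, so $\Phi(f') = f \circ h$ for some
$h \colon \Phi\Psi F_k \to F_k$. If $\eta \colon F_k \to \Phi\Psi F_k$ is the
unit, then $f \circ h \circ \eta = f$, and $\Hom(F_k, G[-1]) = 0$ gives
$h \circ \eta = \id$. Thus $F_{k+1} = \cone(h)$ is a direct summand of
$\Phi\Psi F_k[1]$ and lies in $\cP(>t+k+1)$. The octahedral axiom for
$f \circ h$ gives the next triangle.

\emph{Vanishing of morphisms.} Suppose $\Phi E \in \cP(>t)$ and
$\Phi E' \in \cP(\leq t)$. Since $\Hom(\Psi F_k, E') = \Hom(F_k, \Phi E') = 0$,
any map $E \to E'$ factors through every $E_k$. Here $G = 0$, so
by~\eqref{detect} and~\eqref{bounded} we have $E_k \in \rD^{<e-t-k}$. Hence
$\Hom(E_k, E') = 0$ for $k \gg 0$, and the map is zero.

\emph{HN filtrations.} For arbitrary $E$, choose $m$ with $G \in \rD^{>m+1}$,
and then by~\eqref{bounded} choose $k$ with $F_k \in \rD^{<m}$.
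By~\eqref{detect} we have $\cH^m(E_k) = 0$, so there is a triangle
\begin{equation*}
\Phi(\tau^{<m}E_k) \to \Phi E_k \to \Phi(\tau^{>m}E_k).
\end{equation*}
Its outer terms lie in $\rD^{\leq m}$ and $\rD^{>m}$, as do those
of~\eqref{tower}, so the two triangles are isomorphic. Therefore $\Phi$ takes the
composition $E \to E_k \to \tau^{>m}E_k$ to the map $\Phi E \to G$, and the
triangle $F_0 \to \Phi E \to G$ lifts to $\Db(W)$. Taking $t = \phi^-(\Phi E)$
and inducting on the number of factors, we lift the whole HN filtration of
$\Phi E$.

The remaining axioms are inherited from $\sigma$. Finally,
$\chi(F, \Phi E) = \chi(\Psi F, E)$ shows that $\Phi$ preserves numerically
trivial classes.
\end{proof}

\begin{remark}
\label{remark-invariance}
By construction $\phi^\pm(E) = \phi^\pm(\Phi E)$. If automorphisms $g$ of $Y$ and
$g'$ of $W$ satisfy $\Phi g'^* \simeq g^*\Phi$, and $\sigma$ is $g$-invariant,
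then $\Phi^{-1}\sigma$ is $g'$-invariant.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Stability conditions on products}
\label{section-products}

We now prove Theorem~\ref{theorem-main}. Most of the work concerns a product
with a single $\bP^1$.

\subsection{Products with the projective line}
Let $\sigma = (Z, \cP) \in \Stab_\Lambda(Y)$, with support constant $c$. By
Example~\ref{example-P1} and Proposition~\ref{proposition-inducing}, there is a
stability condition $\sigma_0 = (Z_0, \cP_0)$ on $Y \times \bP^1$ with
\begin{equation*}
Z_0(E) = Z(\alpha E) + Z(\beta E), \qquad
\cP_0(\phi) = \{E \mid \alpha E, \beta E \in \cP(\phi)\}.
\end{equation*}
For $E \in \cP_0(\phi)$ the numbers $Z(\alpha E)$ and $Z(\beta E)$ lie on one
ray. Hence $\sigma_0$ has the support property, with the same $c$, for the finer
class
\begin{equation*}
v'(E) = (v(\alpha E), v(\beta E)) \in \Lambda \oplus \Lambda.
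\end{equation*}
We use $v'$ from now on. It is surjective, and it is numerical if $v$ is.

Let $j \colon Y \to Y \times \bP^1$ be the inclusion of the fiber over any point
$x \in \bP^1$. Using the triangle
\begin{equation}
\label{fiber-triangle}
E(-1) \to E \to j_*j^*E,
\end{equation}
we define linear forms on $\Lambda \oplus \Lambda$ by
\begin{equation*}
r(E) = Z(\beta E) - Z(\alpha E) = Z(j^*E), \qquad Z_a = Z_0 - iar.
\end{equation*}

\begin{proposition}
\label{proposition-P1}
The stability condition $\sigma_0$ extends to a continuous path
$\sigma_a = (Z_a, \cP_a)$, $a \in [0, \infty)$, in
$\Stab_{\Lambda \oplus \Lambda}(Y \times \bP^1)$. Every $\sigma_a$-semistable
object $E$ satisfies
\begin{equation}
\label{inequality}
\Im\bigl(r(E)\overline{Z_a(E)}\bigr) \geq a|r(E)|^2.
\end{equation}
\end{proposition}

\begin{proof}
For $t > 0$ consider the quadratic form
\begin{equation*}
Q_t = c^2\bigl(|Z_0|^2 + t\,\Im(r\overline{Z_0})\bigr) - \|\cdot\|^2.
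\end{equation*}
On a $\sigma_0$-semistable object $r\overline{Z_0}$ is real, so $Q_t \geq 0$. On
$\ker Z_a$ we have $Z_0 = iar$, so there
\begin{equation*}
Q_t = c^2a(a-t)|r|^2 - \|\cdot\|^2,
\end{equation*}
which is negative definite for $0 \leq a \leq t$. By
Theorem~\ref{theorem-deformation}\eqref{lifting} the path lifts over $[0,t]$,
and by uniqueness these lifts are compatible as $t$ varies. If $E$ is
$\sigma_a$-semistable, then $Q_t(E) \geq 0$ for all $t > a$. Letting
$t \to \infty$ gives $\Im(r(E)\overline{Z_0(E)}) \geq 0$, which
becomes~\eqref{inequality} on substituting $Z_0 = Z_a + iar$.
\end{proof}

\begin{lemma}
\label{lemma-fibers}
We have $j_*\cP(\phi) \subset \cP_a(\phi)$ for all $a \geq 0$.
\end{lemma}

\begin{proof}
Let $E = j_*F$ with $0 \neq F \in \cP(\phi)$. Then
$\alpha E \simeq \beta E \simeq F$, so $E \in \cP_0(\phi)$, $r(E) = 0$, and
$Z_a(E) = 2Z(F)$ for all $a$. The set of $a$ with $E \in \cP_a(\phi)$ is closed.
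It suffices to show that if it contains $a$, then it contains every $a' > a$
close to $a$.

Let $G_1, \dots, G_l$ be the HN factors of $E$ for $\sigma_{a'}$, and put
$\delta = d(\cP_a, \cP_{a'})$. We may assume $\delta \leq 1/6$. The HN factors
for $\sigma_a$ of all the $G_k$ have phases within $2\delta$ of $\phi$, and
their central charges add up to $Z_a(E)$. So these central charges have absolute
value at most $2|Z_a(E)|$, and by the support property they belong to a finite
set independent of $a'$. For $a'$ close to $a$ their phases must therefore equal
$\phi$. That is, all $G_k$ lie in $\cP_a(\phi)$.

We claim that $r(G_1) \in \bR_{\geq 0}e^{i\pi\phi}$. If $a > 0$,
then~\eqref{inequality} gives $\Im(e^{-i\pi\phi}r(G_k)) \geq 0$, with equality
only if $r(G_k) = 0$. Since $\sum r(G_k) = 0$, we get $r(G_1) = 0$. If $a = 0$,
then $\alpha G_1 \subset \alpha E$ and $\beta G_1 \subset \beta E$ in the abelian
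category $\cP(\phi)$. A linear form not vanishing at $x$ defines a natural
transformation $\alpha \to \beta$ which is an isomorphism on $E$. So
$\alpha G_1 \to \beta G_1$ is injective, and $r(G_1)$ is the central charge of
its cokernel. This proves the claim.

As $Z_{a'}(G_1) = Z_a(G_1) - i(a'-a)r(G_1)$, the phase of $G_1$ for
$\sigma_{a'}$ is at most $\phi$. Thus $E \in \cP_{a'}([\phi - \delta, \phi])$.
Since $Z_{a'}(E)$ has phase $\phi$, we conclude that $E \in \cP_{a'}(\phi)$.
\end{proof}

\begin{lemma}
\label{lemma-twist}
If $a > 2$ and $E \in \cP_a(\phi)$, then $E(-1) \in \cP_a([\phi - 1/a, \phi])$.
\end{lemma}

\begin{proof}
The left and right adjoints of $j_*$ are $j^*$ and $j^*[-1]$. By
Lemma~\ref{lemma-fibers} it follows that $j^*E \in \cP([\phi, \phi+1])$, and
then that $j_*j^*E \in \cP_a([\phi, \phi+1])$. The
triangle~\eqref{fiber-triangle} and its twist by $\cO(1)$ give
\begin{equation}
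\label{rough}
E(-1) \in \cP_a([\phi-1, \phi]), \qquad E(1) \in \cP_a([\phi, \phi+1]).
\end{equation}
This holds for every semistable object.

Let $K \to E(-1) \to G$ be the triangle in which $G$ is the last HN factor, of
phase $\psi \geq \phi - 1$. We may assume $\psi < \phi$. Applying~\eqref{rough}
to the HN factors of $K$, we find $K(1)[1] \in \cP_a(\geq \phi)$. The triangle
$E \to G(1) \to K(1)[1]$ and~\eqref{rough} for $G$ now give
$G(1) \in \cP_a([\phi, \psi+1])$. This interval has length less than $1$, so the
number
\begin{equation*}
\frac{Z_a(G(1))}{Z_a(G)} = 1 + \frac{2r(G)}{Z_a(G)}
\end{equation*}
has an argument in $[\pi(\phi - \psi), \pi]$. By~\eqref{inequality} it is within
$2/a$ of $1$. Hence $\pi(\phi - \psi) \leq \arcsin(2/a) \leq \pi/a$.
\end{proof}

\subsection{Products with curves}
We first iterate the construction above.

\begin{proposition}
\label{proposition-powers}
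Let $\sigma = (Z, \cP)$ be a stability condition on a variety $X$. For
$N \geq 1$ and $a > 2$, there is a stability condition $(Z', \cP')$ on
$X \times (\bP^1)^N$, numerical if $\sigma$ is, such that:
\begin{enumerate}
\item \label{powers-invariant}
It is invariant under permutations of the factors $\bP^1$, and under every
automorphism of $X$ which leaves $\sigma$ invariant.
\item \label{powers-points}
$\cP(\phi) \boxtimes \cO_s \subset \cP'(\phi)$ for every point
$s \in (\bP^1)^N$.
\item \label{powers-twist}
$\cP'(\phi) \otimes \cO(-d_1, \dots, -d_N) \subset
\cP'([\phi - \sum d_k/a, \phi])$ for all integers $d_k \geq 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The stability condition of Proposition~\ref{proposition-P1} is jointly
continuous in $(\sigma, a)$, by the usual argument for lifts of paths. Indeed,
its central charge is jointly continuous, and $\sigma \mapsto \sigma_0$ is
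continuous by Remark~\ref{remark-invariance}. Cut the path
$(\sigma_a)_{a \in [0,t]}$ into finitely many pieces, each lying in an open set
$U_k$ that maps homeomorphically onto an open set of central charges. For
$\sigma'$ near $\sigma$, lift the $k$-th piece of the path of central charges of
$\sigma'_a$ to $U_k$. These lifts start at $\sigma'_0$, and they match at their
endpoints because $U_k \cap U_{k+1}$ has open image. By uniqueness they form the
path $\sigma'_a$, which proves continuity.

Adding one factor at a time, we thus obtain a continuous family
\begin{equation*}
\sigma_{\ba} = (\cdots(\sigma_{a_1})_{a_2}\cdots)_{a_N},
\qquad \ba = (a_1, \dots, a_N) \in [0, \infty)^N,
\end{equation*}
on $X \times (\bP^1)^N$. If $p$ is the projection to $X$, its central charge is
\begin{equation}
\label{charge}
E \mapsto Z\bigl(p_*(E \otimes (\xi(a_1) \boxtimes \cdots \boxtimes \xi(a_N)))\bigr),
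\qquad \xi(a) = (1+ia)[\cO(-1)] + (1-ia)[\cO],
\end{equation}
where we extend scalars to $\bC$. At $\ba = 0$, an object $E$ is semistable of
phase $\phi$ exactly when
$p_*(E \otimes (\cO(-1) \oplus \cO)^{\boxtimes N}) \in \cP(\phi)$.

Let $g$ be an automorphism of $X$ leaving $\sigma$ invariant, and $w$ a
permutation. By these two descriptions, the families
$(g \times w)_*\sigma_{\ba}$ and $\sigma_{w\ba}$ have the same central charges
and agree at $\ba = 0$. By uniqueness of lifts they coincide. So
$(Z', \cP') = \sigma_{(a, \dots, a)}$ satisfies~\eqref{powers-invariant}.
Lemma~\ref{lemma-fibers} gives~\eqref{powers-points}. Lemma~\ref{lemma-twist}
applies to the last factor, hence by~\eqref{powers-invariant} to every factor,
and this gives~\eqref{powers-twist}.
\end{proof}

The following restriction argument is due to Li \cite{Li-real, Li}.

\begin{lemma}
\label{lemma-restriction}
Let $S$ be a variety of dimension $d \geq 1$ with an ample line bundle $H$, let
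$T \subset S$ be a smooth closed subvariety, and let
$\kappa \colon X \times T \to X \times S$ be the inclusion. There is
$\epsilon > 0$ such that Proposition~\ref{proposition-inducing} applies to
$\kappa_*$ and any stability condition $(Z, \cP)$ on $X \times S$ with
$\cP(\phi) \otimes H^{-1} \subset \cP(\geq \phi - \epsilon)$ for all $\phi$.
\end{lemma}

\begin{proof}
The functor $\kappa_*$ is tame, and
$\kappa_*\kappa^*F \simeq F \otimes \cO_{X \times T}$. Choose a resolution
$V_\bullet \to \cO_T$ on $S$ in which $V_0 = \cO_S$ and each $V_l$ with
$l \geq 1$ is a sum of copies of $H^{-m_l}$, where $m_l > 0$. The complex
$V_d \to \cdots \to V_0$ has cohomology only in degrees $-d$ and $0$. As
$\Ext^{d+1}$ vanishes between sheaves on $S$, the complex has $\cO_T$ as a direct
summand. Take $\epsilon = \min(1/m_1, \dots, 1/m_d)$. Then for $F \in \cP(\phi)$
each $F \otimes V_l[l]$ with $0 \leq l \leq d$ lies in $\cP(\geq \phi)$, and
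hence so does $F \otimes \cO_{X \times T}$.
\end{proof}

We can now prove the version of Liu's theorem that we need. It requires no
rationality assumption on the central charge.

\begin{theorem}
\label{theorem-curves}
Let $\sigma = (Z, \cP)$ be a stability condition on a variety $X$, and let $C$
be a curve with an involution $\iota_C$. Then $\sigma$ induces a stability
condition $\sigma_C = (Z_C, \cP_C)$ on $X \times C$, numerical if $\sigma$ is,
with $\cP(\phi) \boxtimes \cO_y \subset \cP_C(\phi)$ for all $y \in C$. It is
invariant under $\iota_C$ and under every automorphism of $X$ which leaves
$\sigma$ invariant.
\end{theorem}

\begin{proof}
The ratios of the homogeneous coordinates of a nondegenerate projective embedding
of $C$ are morphisms $f \colon C \to \bP^1$ which together separate points and
tangent vectors. Adding all $f \circ \iota_C$ to the list, we obtain an embedding
$C \subset (\bP^1)^N$ for which $\iota_C$ is the restriction of a permutation of
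the factors. Let $\epsilon$ be given by Lemma~\ref{lemma-restriction} for
$H = \cO(1, \dots, 1)$, and choose $a > \max(2, N/\epsilon)$. By
Proposition~\ref{proposition-powers}\eqref{powers-twist} we may define
$\sigma_C = (\kappa_*)^{-1}(Z', \cP')$. Its properties follow from the rest of
Proposition~\ref{proposition-powers} and Remark~\ref{remark-invariance}.
\end{proof}

\begin{remark}
Let $D$ be an effective divisor on $C$ in the class of $\cO(1, \dots, 1)$.
By~\eqref{charge},
\begin{equation*}
2^{-N}Z_C(E) = Z(p_*E) - \tfrac{1+ia}{2}\,Z(p_*(E \otimes \cO_{X \times D})).
\end{equation*}
Up to a formal twist by $\cO(-D/2)$, this is the central charge $Z_C^{L,s,t}$
used in \cite[\S4.2]{PS}, for $L = \cO(D)$ and $s = t = a/2$.
\end{remark}

\subsection{Proof of Theorem~\ref{theorem-main}}
We first prove~\eqref{main-existence} and the first sentence
of~\eqref{main-points}. Their conclusions for $\tX(X, C_1)$ are exactly their
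hypotheses on $X$, so by~\eqref{recursion} we may assume $n = 1$. Write
$C = C_1$, and let $\Phi \colon \Db(\tX) \to \Db(X \times C)$ be the functor of
Lemma~\ref{lemma-mckay}.

The stability condition $\sigma_C$ of Theorem~\ref{theorem-curves} is invariant
under the involutions of both factors, hence under their product $\iota$. The
triangle $\iota^*F \to \Phi\Psi F \to F$ shows that $\Phi\Psi$ preserves each
$\cP_C(\phi)$. By Proposition~\ref{proposition-inducing},
\begin{equation*}
\tilde{\sigma} = \Phi^{-1}\sigma_C
\end{equation*}
is a stability condition on $\tX$, numerical if $\sigma$ is. It is
$\bZ/2$-invariant by Remark~\ref{remark-invariance}, since $b$ and $q$ are
equivariant for the involution of $X$.

Suppose that $\cO_x \in \cP(\phi)$ for all $x \in X$. By
Theorem~\ref{theorem-curves}, $\cP_C(\phi)$ contains all skyscraper sheaves on
$X \times C$. For a point $z \in \tX$, the object $\Phi\cO_z = b_*q^*\cO_z$ is a
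sheaf of length $2$, so it also lies in $\cP_C(\phi)$. Thus $\cO_z$ is
$\tilde{\sigma}$-semistable of phase $\phi$.

The last sentence of~\eqref{main-points} concerns $X$ alone. It holds by
\cite[Theorem 1.1]{FLZ}: for any numerical stability condition on a smooth
projective variety with finite Albanese morphism, the skyscraper sheaves of
points are stable of a common phase. \qed

\subsection{A complement: arbitrary projective varieties}
\label{section-li}
This subsection is not needed for Theorem~\ref{theorem-main}. It shows that
Proposition~\ref{proposition-powers} can also replace everything involving
elliptic curves in \cite{Li}. The descent to $\bP^N$ below is Li's; the
filtration it uses is constructed in \cite[\S4]{Li} and again in an appendix to
\cite{families}.

\begin{theorem}[Li]
Every smooth projective variety $T$ has a numerical stability condition for
which the skyscraper sheaves of points are semistable of a common phase.
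\end{theorem}

\begin{proof}
Embed $T$ in $\bP^N$, viewed as the space of effective divisors of degree $N$ on
$\bP^1$. Let $S = (\bP^1)^N$ and let $f \colon S \to \bP^N$ be the sum map. It is
finite, flat, and surjective, so $f^*$ is tame. Let $(Z', \cP')$ be given by
Proposition~\ref{proposition-powers} with $X$ a point.

Put $\Gamma_N = S \times_{\bP^N} S$, with coordinates $(x,y)$. We claim that
$\cO_{\Gamma_N}$ has a filtration whose factors are line bundles
$\cO(-d_1, \dots, -d_N)$, with $d_k \geq 0$, on graphs of permutations. For
$N = 1$ this is clear. In general $f$ factors through the flat map
$y \mapsto (y_1 + \dots + y_{N-1}, y_N)$ to the universal divisor
$\bP^{N-1} \times \bP^1 \subset \bP^N \times \bP^1$. By base change, $\Gamma_N$
is flat over the divisor $\Delta_1 + \dots + \Delta_N \subset S \times \bP^1$,
where $\Delta_k = \{x_k = y_N\}$. The structure sheaf of this divisor has a
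filtration with factors $\cO_{\Delta_k}(-\Delta_1 - \dots - \Delta_{k-1})$, and
the preimage of $\Delta_k$ is a copy of $\Gamma_{N-1} \times \bP^1$. The claim
follows by induction.

The functor $f^*f_*$ has Fourier--Mukai kernel $\cO_{\Gamma_N}$. So the claim and
Proposition~\ref{proposition-powers} give
$f^*f_*\cP'(\phi) \subset \cP'(\leq \phi)$. Since
$\Hom(f^*\Psi F, G) = \Hom(F, f^*f_*G)$, it follows that
$f^*\Psi\cP'(\phi) \subset \cP'(\geq \phi)$, and
Proposition~\ref{proposition-inducing} yields a numerical stability condition on
$\bP^N$. Skyscraper sheaves pull back to sheaves of finite length, so they are
semistable of a common phase. As $f^*\cO(1) = \cO(1, \dots, 1)$, twisting by
$\cO(-1)$ lowers phases by at most $N/a$. For $a \gg 0$,
Lemma~\ref{lemma-restriction} now lets us restrict to $T$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
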